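\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eh}{\widehat{\mathbb{E}}}
\renewcommand{\O}[1]{\mathcal{O}\left(#1\right)}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bm}{\mathbf{m}}
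\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\argmin}{argmin}

\title{Fast Vandermonde Regression from a Single Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meyer, Musco, Musco, Woodruff and Zhou showed that $\ell_p$ regression on an $n\times d$ Vandermonde matrix reduces to $\O{p^2d\,\eps^{-3}\log^2 n}$ sampled rows, and can be solved in $\O{n\log^3 n}+d^{0.5+\omega}\poly(1/\eps,p,\log n)$ time. Their algorithm samples once to find a rough $\ell_p$ fit, splits the rows into $\O{\eps^{-1}\log n}$ classes according to the residual, and samples again in each class. We give a simpler proof of their theorem that samples once, from one matrix. We treat the response as a second variable: the $k$-th power of every residual is then a bivariate polynomial of the data, in a fixed space of dimension $\O{k^2d}$. The same structure lets us compute leverage scores exactly, and the leading term of the runtime drops to $\O{n\log^2 n\log\log n}$. We also include an elementary proof of the Lewis weight sampling bound that we use.
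\end{abstract}

\section{Introduction}
In $\ell_p$ regression we are given $\bA\in\R^{n\times d}$ and $\bb\in\R^n$, and we look for $\widehat\bx\in\R^d$ with
\[\|\bA\widehat\bx-\bb\|_p\le(1+\eps)\min_{\bx\in\R^d}\|\bA\bx-\bb\|_p.\]
When $n\gg d$, it pays to first find a \emph{sampling matrix} $\bS\in\R^{m\times n}$, each row of which is a positive multiple of a standard basis vector, that nearly preserves $\|\bA\bx-\bb\|_p$ for all $\bx$. For general $\bA$ and fixed $p>2$, about $d^{p/2}$ rows are sufficient and can be necessary~\cite{CP15,LWW21}.

Polynomial fitting is the case where $\bA$ is a Vandermonde matrix, with rows $[1,t_i,\ldots,t_i^{d-1}]$ for arbitrary real nodes $t_1,\ldots,t_n$. Here Meyer, Musco, Musco, Woodruff and Zhou~\cite{MMMWZ22} removed the exponential dependence on $p$. Their key observation is that a power of a polynomial is a polynomial of moderate degree, so that $\bA\bx$ can be handled in a norm with a small exponent. Most of their proof goes into passing from $\bA\bx$ to $\bA\bx-\bb$, since $\bb$ has no structure. We show that the observation can be applied directly to $\bA\bx-\bb$.

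\subsection{Our Contributions}
We prove the main result of \cite{MMMWZ22}, Theorem 1.1 there, with a slightly better runtime.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1)$ and $p\ge1$. There is an algorithm that takes the nodes of a Vandermonde matrix $\bA\in\R^{n\times d}$ and a vector $\bb\in\R^n$, runs in time
\[\O{n\log^2n\log\log n}+d^{0.5+\omega}\poly(1/\eps,p,\log n),\]
and outputs a sampling matrix $\bS$ with $m=\O{\frac{p^2d}{\eps^3}\log^2n}$ rows and a vector $\widehat\bx\in\R^d$. With high probability,
\[(1-\eps)\|\bA\bx-\bb\|_p\le\|\bS\bA\bx-\bS\bb\|_p\le(1+\eps)\|\bA\bx-\bb\|_p\qquad\text{for all }\bx\in\R^d,\]
and $\|\bA\widehat\bx-\bb\|_p\le(1+\eps)\min_{\bx}\|\bA\bx-\bb\|_p$.
\end{theorem}

Here $\omega$ is the matrix multiplication exponent, and high probability means $1-n^{-c}$ for any fixed $c$. Hidden constants do not depend on $p$ or $\eps$. As in \cite{MMMWZ22}, time counts operations on real numbers, including floors and powers. Table~\ref{tab:compare} compares the two proofs.

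\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c|c}\hline
Matrices sampled & $\ell_p$ problems solved & Sampling bound & Leading time & Reference\\\hline
$\O{\eps^{-1}\log n}$ & $2$ & imported & $n\log^3n$ & \cite{MMMWZ22}\\
$1$ & $1$ & proved & $n\log^2n\log\log n$ & Theorem~\ref{thm:main}
\end{tabular}
\caption{Two proofs of the same bound on the number of rows.}
\label{tab:compare}
\end{table}

\subsection{Overview of our Techniques}
\paragraph{The response as a second variable.}
Let $k=\lceil p\rceil$ and $q=p/k\le1$. For a polynomial $P$ of degree less than $d$,
\[|P(t_i)-b_i|^p=\big|(P(t_i)-b_i)^k\big|^q.\]
The expression inside the bars on the right is a linear combination of the $\O{p^2d}$ monomials $t_i^\alpha b_i^\beta$ with $\alpha<kd$ and $\beta\le k$, and its coefficients do not depend on $i$. So one round of $\ell_q$ Lewis weight sampling on the matrix of these monomials preserves every residual. This is the whole argument for the number of rows.

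\paragraph{Exact leverage scores.}
A product of two monomials is a monomial. Hence the Gram matrix of our matrix is a table of moments, and its leverage scores are values of a single polynomial. Fast polynomial evaluation gives both in $\O{pn\log^2n}$ time, plus a term for one small matrix inversion.

\paragraph{Removing the factor $p$ from the runtime.}
The factor $p$ disappears if $\bb$ takes only about $\sqrt n$ values. This is a weak requirement, and for $p>2$ we meet it by rounding the least squares residual to a uniform grid. In \cite{MMMWZ22}, each rounded value costs a separate sample, so there can be only $\O{\eps^{-1}\log n}$ of them. That is why a constant factor $\ell_p$ solution has to be computed first. For us the number of values has no effect on the sample size.

\subsection{Related Work}
Fast algorithms for Vandermonde regression with fixed $p$ appear in \cite{ASW13,SW19}. Lowering the exponent by taking powers is the idea of \cite{MMMWZ22}, as is rounding a residual. That paper expands $(P(t_i)-b_i)^k$ only on sets of rows where the response is constant. Its Corollary 2.8 uses monomials in several variables when the \emph{features} form several Vandermonde blocks, a setting also studied in \cite[Lemma 1.14]{WY23b}. Our lifting can be viewed as that construction with the response as one more block. The follow-up \cite{MMMWZ23} concerns a different problem, fitting a function on $[-1,1]$ from few queries, and also proceeds in two stages.

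Lewis weights originate in \cite{Lew78}, and the iteration that computes them is due to Cohen and Peng~\cite{CP15}. Theorem~\ref{thm:lewis} below is a version of their well-known sampling theorem, which \cite{MMMWZ22} imports. We need high probability, uniformity in the exponent and only two logarithms, whereas the high probability bound in \cite[Theorem A.2]{WY23a} has three for exponents in $(0,2)\setminus\{1\}$. We therefore prove it in Section~\ref{sec:lewis}. The ingredients there are not new: the decomposition into levels follows Bourgain, Lindenstrauss and Milman~\cite{BLM89}, the recursion over scales for exponents below one follows Schechtman and Zvavitch~\cite{SZ01}, and covering by a mistake bound follows Zhang~\cite{Zha02}.

\subsection{Preliminaries on Lewis Weight Sampling}
We write $\one$ for the all-ones vector, set $0^0=1$, and use $(1\pm\gamma)a$ for a number between $(1-\gamma)a$ and $(1+\gamma)a$. For $\bM\in\R^{n\times D}$ with rows $\bm_i$, and a positive vector $\bw$ with diagonal matrix $\bW$, one step of the $\ell_q$ Lewis iteration is
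\[\Phi(\bw)_i=\Big(\bm_i^\top\big(\bM^\top\bW^{1-2/q}\bM\big)^{+}\bm_i\Big)^{q/2}.\]
Any generalized inverse may replace the pseudoinverse here, because $\bm_i$ lies in the range of the matrix being inverted.

\begin{theorem}[Lewis weight sampling]\label{thm:lewis}
Let $q\in[\frac12,1]$ and $\gamma\in(0,\frac12]$, and let $\bM\in\R^{n\times D}$ have $\one$ as a column, with $D\le\gamma n$. Obtain $\bw$ by applying $\Phi$ to $\one$ a total of $T=\lceil3\log_2\log_2n\rceil$ times, and let $\mu=\bw/\|\bw\|_1$. Draw $i_1,\ldots,i_m$ independently from $\mu$, where $m=\lceil CD\gamma^{-3}\log^2n\rceil$ for a large enough constant $C$. Then with high probability, every $\bz$ in the column span of $\bM$ satisfies
\[\frac1m\sum_{j=1}^m\frac{|z_{i_j}|^q}{\mu_{i_j}}=(1\pm\gamma)\sum_{i=1}^n|z_i|^q.\]
\end{theorem}

Apart from Bernstein's inequality, we import only the following classical algorithms.

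\begin{theorem}[Standard subroutines]\label{thm:tools}\leavevmode
\begin{enumerate}
\item[(a)] An $s\times e$ Vandermonde matrix, or its transpose, can be applied to a vector in time $\O{(s+e)\log^2(s+e)}$ \cite[Chapter 10]{GG13}, \cite{BLS03}.
\item[(b)] Given $\bG\in\R^{D\times D}$, a generalized inverse, that is, a matrix $\bH$ with $\bG\bH\bG=\bG$, can be found in time $\O{D^\omega}$ \cite{IMH82}.
\item[(c)] For any $p\ge1$, an $m\times d$ instance of $\ell_p$ regression can be solved within a factor $1+\eps$ in time $(m+d)^{0.5+\omega}\poly(p,\log(m/\eps))$ \cite[Chapter 6]{NN94}.
\end{enumerate}
\end{theorem}
Part (c) is the path-following method, which uses $\O{\sqrt{m+d}}$ Newton steps per halving of the error bound. To get relative error, one first orthonormalizes the columns and replaces the response by its normalized least squares residual. The optimum then lies in $[m^{-1/2},m^{1/2}]$ and is attained at a point of norm at most $m$, so $\O{p\log(m/\eps)}$ halvings suffice.

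\section{\texorpdfstring{$\ell_p$}{Lp} Regression on Vandermonde Matrices}
Throughout this section,
\[k=\lceil p\rceil,\qquad q=p/k\in(\tfrac12,1],\qquad D=k(k+1)d\le6p^2d,\qquad\gamma=\eps/20.\]
If $D>\gamma n$, then $\bS=\bI$ already has few enough rows, and Theorem~\ref{thm:main} follows from Theorem~\ref{thm:tools}(c). So we assume $D\le\gamma n$. For $\bc\in\R^n$, let $\bM(\bc)$ be the $n\times D$ matrix with entries
\[\bM(\bc)_{i,(\alpha,\beta)}=t_i^\alpha c_i^\beta,\qquad0\le\alpha<kd,\quad0\le\beta\le k.\]
Algorithm~\ref{alg:main} samples from this matrix without ever writing it down. Lines 2--4 are there only for speed: the choice $\bc=\bb$ would be correct for every $p$.

\begin{algorithm}[h]
\caption{Vandermonde regression from a single sample}\label{alg:main}
\begin{algorithmic}[1]
\Require Nodes $t_1,\ldots,t_n$ of $\bA\in\R^{n\times d}$, response $\bb$, parameters $p\ge1$ and $\eps\in(0,1)$
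\State $\bc\gets\bb$
\If{$p>2$}
\State Find $\bx_0\in\argmin_\bx\|\bA\bx-\bb\|_2$, and set $\br\gets\bb-\bA\bx_0$ and $\delta\gets\gamma\|\br\|_2/\sqrt n$.
\State $c_i\gets\delta\lfloor r_i/\delta\rfloor$ for all $i$ \Comment{$\bc\gets\mathbf 0$ if $\br=\mathbf 0$}
\EndIf
\State Compute $\mu$ and draw $i_1,\ldots,i_m$ as in Theorem~\ref{thm:lewis}, for the matrix $\bM(\bc)$.
\State Let $\bS$ have rows $(m\mu_{i_j})^{-1/p}\,\be_{i_j}^\top$ for $j=1,\ldots,m$.
\State \Return $\bS$ and a $(1+\eps/5)$-approximate minimizer $\widehat\bx$ of $\|\bS\bA\bx-\bS\bb\|_p$.
\end{algorithmic}
\end{algorithm}

The number of rows is $m=\O{D\gamma^{-3}\log^2n}=\O{p^2d\,\eps^{-3}\log^2n}$, as required. We begin with the lifting.

\begin{lemma}\label{lem:lift}
With high probability, $\|\bS\by\|_p=(1\pm\gamma)\|\by\|_p$ for all $\by$ in the column span of $[\bA,\bc]$.
\end{lemma}
\begin{proof}
We have $y_i=P(t_i)+a c_i$ for a scalar $a$ and a polynomial $P$ of degree less than $d$. The polynomial $(P(t)+ac)^k$ has degree less than $kd$ in $t$ and at most $k$ in $c$. Hence the vector $\bz$ with $z_i=y_i^k$ lies in the column span of $\bM(\bc)$. Since $|z_i|^q=|y_i|^p$, Theorem~\ref{thm:lewis} says that $\|\bS\by\|_p^p=(1\pm\gamma)\|\by\|_p^p$. Now take $p$-th roots.
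\end{proof}

Next we check that the rounding does no harm.

\begin{lemma}\label{lem:correct}
With high probability, the output of Algorithm~\ref{alg:main} has the guarantees of Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
Condition on the event in Lemma~\ref{lem:lift}. Let $\by=\bA\bx-\bb$ for an arbitrary $\bx$. We claim that $\|\bS\by\|_p=(1\pm4\gamma)\|\by\|_p$. For $p\le2$ this is immediate, as $\bc=\bb$. For $p>2$, let $\by'=\bA(\bx-\bx_0)-\bc$, so that every entry of $\by'-\by=\br-\bc$ lies in $[0,\delta]$. By the optimality of $\bx_0$ and H\"older's inequality,
\[\delta\|\one\|_p=\gamma n^{1/p-1/2}\|\br\|_2\le\gamma n^{1/p-1/2}\|\by\|_2\le\gamma\|\by\|_p.\]
Both $\by'$ and $\one$ are in the column span of $[\bA,\bc]$, so Lemma~\ref{lem:lift} applies to them. Therefore
\[\big|\|\bS\by\|_p-\|\by\|_p\big|\le\delta\|\bS\one\|_p+\big|\|\bS\by'\|_p-\|\by'\|_p\big|+\delta\|\one\|_p\le\big(2\gamma(1+\gamma)+\gamma\big)\|\by\|_p,\]
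which proves the claim. Since $4\gamma=\eps/5$, the vector $\widehat\bx$ is optimal for the original problem within a factor $(1+\eps/5)^2/(1-\eps/5)\le1+\eps$.
\end{proof}

It remains to bound the runtime.

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:main} takes $\O{n\log^2n\log\log n}+d^{0.5+\omega}\poly(1/\eps,p,\log n)$ time.
\end{lemma}
\begin{proof}
The entries of $\bA^\top\bA$ are the power sums $\sum_it_i^\alpha$ with $\alpha<2d$, which come from one transposed Vandermonde product. So the normal equations give $\bx_0$ and $\br$ in time $\O{n\log^2n+d^\omega}$.

Now consider one step of the Lewis iteration for $\bM=\bM(\bc)$. Let $\bN$ be the matrix with entries $t_i^\alpha c_i^\beta$ in the doubled range $\alpha<2kd$, $\beta\le2k$, and let $v_i=w_i^{1-2/q}$. The Gram matrix $\bG=\bM^\top\bW^{1-2/q}\bM$ has entries
\[G_{(\alpha,\beta),(\alpha',\beta')}=(\bN^\top\bv)_{(\alpha+\alpha',\,\beta+\beta')}.\]
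Let $\bH$ be a generalized inverse of $\bG$, and form $\bh$ by adding up the entries of $\bH$ that have the same value of $(\alpha+\alpha',\beta+\beta')$. Then $\bm_i^\top\bH\bm_i=(\bN\bh)_i$ for all $i$. Thus a step costs $\O{n+D^\omega}$ plus one product each with $\bN$ and $\bN^\top$. We bound these products in two ways.
\begin{itemize}
\item If $p\le2$, split the columns by $\beta$. There are at most five blocks, each a diagonal matrix times a Vandermonde matrix, so a product costs $\O{n\log^2n}$.
\item If $p>2$, split the rows by the value of $c_i$, which takes one sort. Since $|r_i|\le\|\br\|_2$, there are $L=\O{\sqrt n/\gamma}$ blocks. The block for the value $a$ equals $\bV_a\,[\bI,a\bI,\ldots,a^{2k}\bI]$, where $\bV_a$ is the Vandermonde matrix with $2kd$ columns on the nodes of the block. The second factor can be applied in time $\O{D}$. So a product costs $\O{(n+LD)\log^2n}$, and $LD=\O{n+D^2/\gamma^2}$ by the AM--GM inequality.
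\end{itemize}
The $T=\O{\log\log n}$ steps therefore take $\O{n\log^2n\log\log n}+d^\omega\poly(1/\eps,p,\log n)$ time. Drawing the indices and forming $\bS\bA$ take $\O{n+m\log n+md}$ time. Finally, as $m=d\,\poly(1/\eps,p,\log n)$, Theorem~\ref{thm:tools}(c) finds $\widehat\bx$ in time $d^{0.5+\omega}\poly(1/\eps,p,\log n)$.
\end{proof}

Lemmas~\ref{lem:correct} and~\ref{lem:time} prove Theorem~\ref{thm:main}. The $\ell_\infty$ result, Theorem 1.2 of \cite{MMMWZ22}, follows just as it does there.

\begin{corollary}
Theorem~\ref{thm:main} holds for the $\ell_\infty$ norm with $m=\O{d\,\eps^{-5}\log^4n}$, and with $p$ omitted from the runtime.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with accuracy $\eps/10$ and $p=10\eps^{-1}\ln n$, using $\bS=\bI$ if $m>n$. Every vector $\by$ with at most $n$ entries has $\|\by\|_\infty\le\|\by\|_p\le e^{\eps/10}\|\by\|_\infty$.
\end{proof}

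\section{Analysis of Lewis Weight Sampling}\label{sec:lewis}
In this section we prove Theorem~\ref{thm:lewis}. Nothing here is specific to Vandermonde matrices. Write $\E$ for the average over $i\sim\mu$ and $\Eh$ for the average over $i_1,\ldots,i_m$. Let $Z$ be the column span of $\bM$, and let $X$ be the space of functions $f(i)=z_i/\mu_i^{1/q}$ with $\bz\in Z$. Then $\E|f|^q=\sum_i|z_i|^q$. By homogeneity, it suffices to show that $\Eh|f|^q=1\pm\gamma$ on the set
\[F=\{f\in X:\E|f|^q=1\}.\]
We use only one property of the weights. Put $K=2D$.

\begin{lemma}\label{lem:flat}
Every $f\in X$ has $\|f\|_\infty^2\le K\,\E f^2$. Consequently every $f\in F$ has $\|f\|_\infty^q\le K$.
\end{lemma}
\begin{proof}
By the variational formula for leverage scores,
\[\Phi(\bw)_i^{2/q}=\max_{\bz\in Z\setminus\{0\}}\frac{z_i^2}{\sum_jw_j^{1-2/q}z_j^2}.\]
So $\Phi$ preserves the entrywise order, and $\Phi(a\bw)=a^\theta\Phi(\bw)$ with $\theta=1-q/2\le3/4$. Since $\one\in Z$, we have $n^{-q/2}\one\le\Phi(\one)\le\one$. Apply $\Phi$ to these inequalities $T$ times. As $\theta^T\le1/\log_2n$, the final weights satisfy $2^{-q/2}\bw\le\Phi(\bw)\le\bw$.

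The leverage scores of $\bW^{1/2-1/q}\bM$ are $w_i^{1-2/q}\Phi(\bw)_i^{2/q}\ge w_i/2$, and they sum to at most $D$. Hence $\|\bw\|_1\le K$. The bound $\Phi(\bw)\le\bw$ says that $z_i^2w_i^{-2/q}\le\sum_jw_j^{1-2/q}z_j^2$, which is the same as $f(i)^2\le\|\bw\|_1\E f^2$. The second claim follows from $\E f^2\le\|f\|_\infty^{2-q}\,\E|f|^q$.
\end{proof}

Let $N(s)$ be the least number of parts in a partition of $F$ into sets of $\ell_\infty$-diameter at most $s$.

\begin{lemma}\label{lem:cover}
For all $s>0$, we have $\ln N(s)\le110\,Ks^{-q}\ln(2n+1)$.
\end{lemma}
\begin{proof}
Let $\kappa_i\in X$ represent evaluation at $i$, so that $\E[h\kappa_i]=h(i)$ for all $h\in X$. Lemma~\ref{lem:flat} gives $\E\kappa_i^2\le K$. Take a subset of $F$ of diameter at most $2s$, and fix $f_0$ in it. For each $f$ in the subset, start from $h=f-f_0$. Since $q\le1$, we have $\E|h|^q\le2$, and so $\E h^2\le2(2s)^{2-q}\le8s^{2-q}$. As long as some $|h(i)|$ exceeds $s/2$, make the move
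\[h\gets h-\sign(h(i))\,\frac{s}{2K}\,\kappa_i.\]
Each move lowers $\E h^2$ by at least $\frac{s^2}{2K}-\frac{s^2}{4K}=\frac{s^2}{4K}$, so there are at most $32Ks^{-q}$ moves. Two functions that produce the same sequence of moves are within distance $s$ of each other. There are $2n$ possible moves, and thus
\[\ln N(s)\le\ln N(2s)+32Ks^{-q}\ln(2n+1).\]
As $F$ is bounded, $N(2^js)=1$ for large $j$. Iterating and using $32\sum_{j\ge0}2^{-jq}\le32/(1-2^{-1/2})<110$ gives the lemma.
\end{proof}

We now cut $|f|^q$ into levels and take a union bound at each level.

\begin{proof}[Proof of Theorem~\ref{thm:lewis}]
Let $\eta=\gamma/9$ and $\Lambda=\{2^j\eta:0\le j\le\lceil\log_2(K/\eta)\rceil\}$. Then $|\Lambda|=\O{\log n}$, and each $\lambda\in\Lambda$ is less than $2K$. Define $\psi_\lambda(u)=\min\{\max\{|u|^q-\lambda,0\},\lambda\}$. Since $|f|^q\le K$ for $f\in F$,
\begin{equation}\label{eq:levels}
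|f|^q-\eta\le\sum_{\lambda\in\Lambda}\psi_\lambda(f)\le|f|^q.
\end{equation}
For each $\lambda$, fix a partition of $F$ into $N(\eta\lambda^{1/q})$ parts of diameter at most $\eta\lambda^{1/q}$. Given $f\in F$, let $v_\lambda^+$ and $v_\lambda^-$ be the pointwise supremum and infimum of $\psi_\lambda(g)$ over all $g$ in the part containing $f$. We call these the \emph{envelopes} of the part.

The function $\psi_\lambda$ is $\lambda^{1-1/q}$-Lipschitz, so $v_\lambda^+-v_\lambda^-\le\eta\lambda$. Moreover, if $|f(i)|^q<\lambda/2$, then every $g$ in the part has $|g(i)|\le(\frac12+\eta)\lambda^{1/q}\le\lambda^{1/q}$, and both envelopes vanish at $i$. Summing a geometric series over $\lambda\le2|f(i)|^q$ gives
\begin{equation}\label{eq:gap}
\sum_{\lambda\in\Lambda}(v_\lambda^+-v_\lambda^-)\le4\eta|f|^q.
\end{equation}

An envelope $v$ at level $\lambda$ takes values in $[0,\lambda]$, so its variance is at most $\lambda\E v$. By Bernstein's inequality, the bound
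\begin{equation}\label{eq:bern}
|\Eh v-\E v|\le\eta\,\E v+\frac{\eta}{|\Lambda|}
\end{equation}
fails with probability at most $2\exp\big(-m\eta^2/(3\lambda|\Lambda|)\big)$. Put $R_\lambda=K\ln n/(\eta\lambda)$, and note that $R_\lambda\ge\ln n$. By our choice of $m$, the failure probability is at most $2e^{-C'R_\lambda}$, where $C'$ is as large as we like if $C$ is large. By Lemma~\ref{lem:cover} and $\eta^{-q}\le\eta^{-1}$, level $\lambda$ has at most $2e^{330R_\lambda}$ envelopes. So with high probability, \eqref{eq:bern} holds for all envelopes at all levels. In that event, \eqref{eq:levels}, \eqref{eq:gap} and \eqref{eq:bern} show that every $f\in F$ satisfies
\begin{align*}
\Eh|f|^q&\le\eta+\sum_\lambda\Eh v_\lambda^+\le2\eta+(1+\eta)(1+4\eta)\le1+\gamma,\\
\Eh|f|^q&\ge\sum_\lambda\Eh v_\lambda^-\ge(1-\eta)(1-5\eta)-\eta\ge1-\gamma.\qedhere
\end{align*}
\end{proof}

\end{document}
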